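\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Frankel properties in arbitrary codimension]{Half-space Frankel properties in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
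We prove that two closed minimal submanifolds of $\Sph^{n+1}$, of dimensions $p$ and $q$ with $p+q\geq n$, come within distance $\arccos\frac{p+q-n}{\sqrt{pq}}$ of each other in every closed hemisphere. When this number lies strictly between $0$ and $\frac\pi2$, we classify the pairs which are exactly this far apart: a Clifford hypersurface with a core sphere, or a Veronese projective plane over $\R$, $\mathbb C$, $\mathbb H$ or $\mathbb O$ with its antipodal image.

We also prove distance estimates for free boundary minimal submanifolds in half-balls of space forms, and for shrinkers. The case $p=q=n$ gives the half-space intersection theorems of Naff and Zhu. The spherical and Gaussian estimates hold for arbitrary stationary varifolds.
\end{abstract}
\maketitle

\section{Introduction}

Frankel proved two intersection theorems in positive curvature. Closed totally geodesic submanifolds meet if their dimensions add up to at least the ambient dimension \cite{Fr61}, and closed minimal hypersurfaces always meet \cite{Fr66}. Naff and Zhu \cite{NZ24} localized the second theorem to hemispheres, to half-balls in space forms, and to a ball in Gaussian space. For minimal submanifolds of higher codimension all of these statements fail. The Veronese surface in $\Sph^4$, for example, is disjoint from its antipodal image. In this paper we show that what survives is an explicit upper bound for the distance, and that this bound holds in every half-space.

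Throughout, the ambient space has dimension $n+1$, and $\Sigma_0,\Sigma_1$ have dimensions $p,q\in\{1,\dots,n\}$. Submanifolds may be immersed. We set
\begin{equation}
m:=\max\{p+q-n,0\},\qquad c:=\frac{m}{\sqrt{pq}}\in[0,1].
\end{equation}
Note that $c=1$ exactly when $p=q=n$. We begin with the sphere.

\begin{theorem}\label{thm:sphere}
Suppose $\Sigma_0^p,\Sigma_1^q\subset\Sph^{n+1}$ are closed minimal submanifolds. Then every closed hemisphere contains points $x\in\Sigma_0$ and $y\in\Sigma_1$ with
\begin{equation}
\cos d(x,y)\geq c .
\end{equation}
\end{theorem}

For fixed codimensions $k,l$ and large $n$, the bound $\arccos c$ is asymptotic to $\sqrt{(k+l-2)/n}$. If $c=0$, it is attained by great spheres in orthogonal subspaces. If $0<c<1$, the extremal pairs are rigid.

\begin{theorem}\label{thm:rigid}
Suppose $\Sigma_0^p,\Sigma_1^q\subset\Sph^{n+1}$ are closed connected minimal submanifolds, with $p\geq q$ and $0<c<1$. Then $\dist(\Sigma_0,\Sigma_1)=\arccos c$ if and only if their images are congruent to one of the following pairs:
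\begin{enumerate}
\item the Clifford hypersurface $\Sph^q(\sqrt{q/n})\times\Sph^{n-q}(\sqrt{1-q/n})$ and its core sphere $\Sph^q\times\{0\}$;
\item the Veronese embedding of $\mathbb{RP}^2$, $\mathbb{CP}^2$, $\mathbb{HP}^2$ or $\mathbb{OP}^2$, in $\Sph^4$, $\Sph^7$, $\Sph^{13}$ or $\Sph^{25}$ respectively, and its antipodal image.
\end{enumerate}
\end{theorem}

Thus two closed minimal surfaces in $\Sph^4$ come within $\frac\pi3$ of each other in each hemisphere, and only antipodal Veronese surfaces are at distance $\frac\pi3$. Applying both theorems to $\Sigma$ and $-\Sigma$ gives a bound for the extrinsic diameter.

\begin{corollary}
A closed connected minimal submanifold $\Sigma^p\subset\Sph^{n+1}$ with $\frac n2<p<n$ has extrinsic diameter at least $\arccos(\frac np-2)$. Equality holds exactly when its image is one of the four Veronese planes.
\end{corollary}

Next we consider free boundaries. Let $M$ be the simply connected space form of curvature $\kappa\in\{-1,0,1\}$, and let $\sn t$ be $\sinh t$, $t$ or $\sin t$ accordingly. Write $\cs=\sn'$, $\ct=\cs/\sn$ and $h(t)=2\sn^2(t/2)$. On a geodesic ball $B_R\subset M$ with $0<R<\diam M$, let $r$ be the distance to the centre $o$, and put
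\begin{equation}
\ell:=h(R)+\cs(R)\,h(r),\qquad \ell_*:=\min_{\overline{B_R}}\ell=\min\{h(R),\sn^2R\}>0 .
\end{equation}

\begin{theorem}\label{thm:ball}
Suppose $\Sigma_0^p,\Sigma_1^q\subset\overline{B_R}$ are compact free boundary minimal submanifolds. Then every closed half-ball contains points $x\in\Sigma_0$ and $y\in\Sigma_1$ with
\begin{equation}\label{eq:ball}
h(d(x,y))\leq(1-c)\,\frac{\ell(x)\ell(y)}{\ell_*}.
\end{equation}
\end{theorem}

In the Euclidean unit ball this reads $|x-y|^2\leq(1-c)(1+|x|^2)(1+|y|^2)$. For $\kappa=1$ and $R=\frac\pi2$ it reads $\cos d(x,y)\geq c$.

Finally we consider shrinkers, that is, submanifolds satisfying $\vec H=-\frac12x^\perp$.

\begin{theorem}\label{thm:shrinker}
Suppose $\Sigma_0^p,\Sigma_1^q\subset\R^{n+1}$ are properly immersed shrinkers without boundary, with $p\geq q$. Then the closed ball of radius $2\sqrt p$ about the origin contains points $x\in\Sigma_0$ and $y\in\Sigma_1$ with
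\begin{equation}
|x-y|^2\leq2(p+q-2m).
\end{equation}
If the shrinkers are connected and $0<c<1$, then $\dist(\Sigma_0,\Sigma_1)^2=2(p+q-2m)$ exactly when their images are a cylinder $\Sph^{n-q}(\sqrt{2(n-q)})\times\R^q$ and its axis.
\end{theorem}

In particular, shrinkers of codimensions $k$ and $l$ are at distance at most $\sqrt{2(k+l-2)}$, whatever the dimension.

For embedded hypersurfaces, the inequalities in Theorems \ref{thm:sphere}, \ref{thm:ball} and \ref{thm:shrinker} are Theorems 1--3 of \cite{NZ24}. That paper followed work of Assimos \cite{As20} on the hemisphere, the two-piece theorems of Ros \cite{Ros95} and Lima--Menezes \cite{LM21}, the free boundary Frankel theorem of Fraser--Li \cite{FL14}, and the strong Frankel theorem of Colding--Minicozzi \cite{CM23}. In higher codimension, the comparison results known to us assume control of the second fundamental form or of the focal radius; see for instance \cite{Wi03,GW18}. Here we assume only minimality.

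The two proofs in \cite{NZ24} use codimension one. The first solves a Plateau problem in the region between the hypersurfaces. The second uses the fact that, after a conformal change, the distance to a minimal hypersurface is superharmonic for a weighted Laplacian. We instead minimize a two-point function, which in the hemisphere $\{\ip xe>0\}$ is essentially
\[
\frac{c-\ip xy}{\ip xe\ip ye}.
\]
For $c=1$ this is a function of the hyperbolic distance used in \cite{NZ24}, an idea which goes back to Ilmanen \cite{Ilm96}. For $c<1$ it is not, and one might expect the denominator to worsen the constant. It does not, because of an algebraic identity in Minkowski space (Lemma \ref{lem:algebra}) which covers all three settings.

Two-point maximum principles of this kind are familiar from work of Andrews \cite{An12} and Brendle \cite{Br13}, and we follow the latter in using Bony's theorem in the equality case. Our pairing of tangent directions is also related to Neel's couplings of Brownian motions on minimal surfaces \cite{Ne09}.

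\subsection{Some more general results}

The estimates only involve the parts of $\Sigma_0,\Sigma_1$ in the half-space, and they require no regularity at its fixed boundary.

\begin{theorem}\label{thm:sphere-general}
Let $\Sigma_0,\Sigma_1$ be the supports of nonzero stationary varifolds of dimensions $p,q$ in an open hemisphere of $\Sph^{n+1}$. Then $\dist(\Sigma_0,\Sigma_1)\leq\arccos c$.
\end{theorem}

This gives a form of the two-piece property in any codimension: any two components of the part of a closed minimal submanifold in an open hemisphere are at distance at most $\arccos c$, where $p=q$.

\begin{theorem}\label{thm:ball-general}
Let $N$ be the intersection of $\overline{B_R}$ with an open half-space of $M$ bounded by a totally geodesic hypersurface through $o$. Let $\Sigma_0^p,\Sigma_1^q$ be nonempty minimal submanifolds, properly immersed in $N$, which meet $\partial B_R$ exactly along their boundaries and do so orthogonally. Then \eqref{eq:ball} holds for some $x\in\overline{\Sigma}_0$ and $y\in\overline{\Sigma}_1$.
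\end{theorem}

\begin{theorem}\label{thm:shrinker-general}
Let $p\geq q$ and $z\in\R^{n+1}$, and let $U$ be the open ball with centre $z$ and radius $\sqrt{4p+|z|^2}$. Let $\Sigma_0,\Sigma_1$ be the supports of nonzero varifolds of dimensions $p,q$ in $U$ which are stationary for Gaussian area. Then $\dist(\Sigma_0,\Sigma_1)^2\leq2(p+q-2m)$.
\end{theorem}

\begin{remark}[Sharpness]
The constant in Theorem \ref{thm:sphere} is optimal when $m=0$, when one of the submanifolds is a hypersurface, and in the four Veronese cases. In the remaining cases we do not know the optimal constant, but it lies between $m/\sqrt{pq}$ and $(m+1)/\sqrt{pq}$. Indeed, write $\R^{n+2}=\R^{m+2}\oplus\R^{p-m}\oplus\R^{q-m}$. Let $\Sigma_0$ be the minimal product
\[
\Sph^{m+1}\Big(\sqrt{\tfrac{m+1}p}\Big)\times\Sph^{p-m-1}\Big(\sqrt{\tfrac{p-m-1}p}\Big)\times\{0\},
\]
and define $\Sigma_1$ in the same way using the first and third summands. Then $\max\ip xy=(m+1)/\sqrt{pq}$. We do not claim that the constant in Theorem \ref{thm:ball} or the radius in Theorem \ref{thm:shrinker} is optimal.
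\end{remark}

\subsection{Paper outline}
Section \ref{sec:prelim} describes the light cone model of a space form and the maximum principle for varifolds. Section \ref{sec:two-point} proves the two-point inequality. Sections \ref{sec:sphere}, \ref{sec:ball} and \ref{sec:gauss} apply it to the sphere, to geodesic balls and to Gaussian space. The results that we quote are stated in Appendix \ref{sec:quoted}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Space forms in the light cone}

Fix $o\in M$. Let $\mathbb L$ be the orthogonal sum of $T_oM$ and a plane with basis $O,T$, where
\[
\ip OO=0,\qquad\ip OT=-1,\qquad\ip TT=-\kappa .
\]
This is a Minkowski space of dimension $n+3$. To the point $x=\exp_o(r\theta)$, with $|\theta|=1$, we associate the vector
\begin{equation}\label{eq:lift}
X=\cs(r)\,O+\sn(r)\,\theta+h(r)\,T .
\end{equation}
If $\kappa=\pm1$, then $x\mapsto X-\kappa T$ is the standard embedding of $M$ as a quadric in $T^\perp$. If $\kappa=0$, then $X=O+x+\frac12|x|^2T$. In each case $x\mapsto X$ is an isometric embedding into the light cone, and we regard $T_xM$ as a subspace of $X^\perp$. Writing $Y$ for the vector associated to $y$, we have
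\begin{equation}\label{eq:model}
\ip XT=-1,\qquad-\ip XY=h(d(x,y)),\qquad\nabla^2X=(T-\kappa X)\,g .
\end{equation}
We will also use $\cs=1-\kappa h$ and $\sn^2=h(1+\cs)$.

\subsection{Varifolds and the maximum principle}

\begin{definition}
Let $U\subset M$ be open and $\gamma\in C^\infty(U)$. A \emph{$\gamma$-minimal set of dimension $p$} in $U$ is the support of a nonzero $p$-varifold $V$ in $U$ such that
\begin{equation}\label{eq:stationary}
\int\big(\operatorname{div}_PW-\ip{\nabla\gamma}W\big)e^{-\gamma}\,dV(x,P)=0
\end{equation}
for every $C^1$ vector field $W$ with compact support in $U$.
\end{definition}

We use $\gamma=0$ for minimal submanifolds and $\gamma=|x|^2/4$ for shrinkers. The only property of these sets that we need is the following standard one (cf.\ \cite{Wh16}).

\begin{lemma}\label{lem:max}
Let $\Sigma$ be a $\gamma$-minimal set of dimension $p$, and let $f$ be a $C^2$ function such that $f|_\Sigma$ has a local minimum at $x$. Then $\tr_P\nabla^2f\geq\ip{\nabla\gamma}{\nabla f}$ for some $p$-plane $P\subset T_xM$.
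\end{lemma}

\begin{proof}
After adding $d(x,\cdot)^4$ and a constant, the minimum is strict and equals $0$. If the conclusion fails, then $\tr_P\nabla^2f<\ip{\nabla\gamma}{\nabla f}$ for all $p$-planes at all points of a small ball about $x$. Let $\chi\geq0$ be smooth and nonincreasing, with $\chi(0)>0$ and $\chi=0$ on $[\varepsilon,\infty)$. For small $\varepsilon$, the field $W=\chi(f)\nabla f$ on this ball vanishes near the points of $\Sigma$ in its boundary, so it may be used in \eqref{eq:stationary}. Since $\operatorname{div}_PW=\chi'(f)|\nabla^Pf|^2+\chi(f)\tr_P\nabla^2f$, the integral is negative. This is a contradiction.
\end{proof}

If $\phi$ is a function whose Hessian has the form $\nabla^2\phi=fg$, we write
\[
\cL^p\phi:=pf-\ip{\nabla\gamma}{\nabla\phi}.
\]
By \eqref{eq:model}, this applies to every linear function of $X$.

\section{A two-point inequality}\label{sec:two-point}

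Fix $E_1,E_2\in\mathbb L$, and let $\Gamma=(\ip{E_i}{E_j})$ be their Gram matrix. We study the function
\begin{equation}\label{eq:Z}
Z(x,y)=-\cB(X,Y),\qquad\cB(v,w):=\ip vw+\sum_{i=1}^2\ip v{E_i}\ip w{E_i},
\end{equation}
on $M\times M$. The key fact is that, along the zero set of $Z$, the mixed Hessian is expanding in the directions orthogonal to the gradients.

\begin{lemma}\label{lem:algebra}
Suppose that $x\neq y$, that $Z(x,y)=0$, and that $2I+\Gamma$ is positive definite. Then $\xi_0=\nabla_xZ$ and $\xi_1=\nabla_yZ$ are nonzero at $(x,y)$. The linear map $L:\xi_0^\perp\to\xi_1^\perp$ defined by
\[
\ip{Lv}w=-\nabla_x\nabla_yZ(v,w)=\cB(v,w)
\]
satisfies $|Lv|\geq|v|$.
\end{lemma}

\begin{proof}
Define $a,b\in\R^2$ by $a_i=\ip X{E_i}$ and $b_i=\ip Y{E_i}$. Put $\tau=-\ip XY>0$ and $\omega=a_1b_2-a_2b_1$. The equation $Z=0$ says that $a\cdot b=\tau$. Hence $|a|^2|b|^2=\tau^2+\omega^2$.

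The space $H=\{X,Y\}^\perp$ is Euclidean of dimension $n+1$. The orthogonal projection of $E_i$ to $H$ is $e_i=E_i+\tau^{-1}(b_iX+a_iY)$, and
\begin{equation}\label{eq:gram}
\ip{e_i}{e_j}=\Gamma_{ij}+K_{ij},\qquad K_{ij}:=\tau^{-1}(a_ib_j+a_jb_i).
\end{equation}
Let $\alpha=\sum a_ie_i$ and $\beta=\sum b_ie_i$. By \eqref{eq:gram},
\[
|\alpha|^2=(2I+\Gamma)(a,a)>0,\qquad|\beta|^2=(2I+\Gamma)(b,b)>0 .
\]

The maps $v\mapsto\hat v=v+\tau^{-1}\ip vYX$ and $w\mapsto\hat w=w+\tau^{-1}\ip wXY$ are isometries from $T_xM$ and $T_yM$ onto $H$. Since $\cB(X,Y)=0$, we have
\[
-\ip{\xi_0}v=\cB(v,Y)=\cB(\hat v,Y)=\ip{\hat v}\beta,\qquad
-\ip{\xi_1}w=\cB(X,w)=\ip{\hat w}\alpha .
\]
So $\xi_0,\xi_1\neq0$. Moreover, $\cB(v,w)=\cB(\hat v,\hat w)$ whenever $v\perp\xi_0$ and $w\perp\xi_1$. We may therefore regard $L$ as the map $\beta^\perp\to\alpha^\perp$ induced by the restriction of $\cB$ to $H$.

Let $\Pi\subset H$ be a $2$-plane containing $e_1,e_2$, and let $J$ be a rotation of $\Pi$ by a right angle. On $H$, the form $\cB$ agrees with the inner product whenever one argument lies in $\Pi^\perp$. Thus $L$ is the identity on $\Pi^\perp$, and it maps $J\beta$ to a multiple of $J\alpha$. It remains to prove that $\cB(J\beta,J\alpha)^2\geq|\alpha|^2|\beta|^2$.

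Let $D=\det(\ip{e_i}{e_j})\geq0$. Expanding $\alpha$ and $\beta$ in terms of $e_1,e_2$ gives
\[
\cB(J\beta,J\alpha)=\ip\alpha\beta+\tau D,\qquad|\alpha|^2|\beta|^2=\ip\alpha\beta^2+\omega^2D .
\]
Since $\tr K=2$ and $\det K=-\omega^2/\tau^2$, equation \eqref{eq:gram} gives
\begin{align*}
\tau\ip\alpha\beta&=\tau\,\Gamma(a,b)+2\tau^2+\omega^2,\\
\tau^2D&=\tau^2(\det\Gamma+2\tr\Gamma)-2\tau\,\Gamma(a,b)-\omega^2 .
\end{align*}
Combining these four formulae, we obtain
\begin{equation}
\cB(J\beta,J\alpha)^2-|\alpha|^2|\beta|^2
=D\big(2\tau\ip\alpha\beta+\tau^2D-\omega^2\big)=\tau^2D\det(2I+\Gamma)\geq0,
\end{equation}
as required.
\end{proof}

\begin{remark}\label{rem:automatic}
Suppose that $Z(x,y)=0$, that $\ip{E_1}{E_2}=0$, and that $a_1b_1$ and $a_2b_2$ are positive. Then the other hypotheses of the lemma hold automatically. Indeed $\tau=a_1b_1+a_2b_2>0$, and \eqref{eq:gram} gives $\Gamma_{ii}\geq-2a_ib_i/\tau>-2$.
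\end{remark}

\begin{proposition}\label{prop:two-point}
Let $\Sigma_0,\Sigma_1$ be $\gamma$-minimal sets of dimensions $p,q$ in an open set $U\subset M$. Suppose that $2I+\Gamma$ is positive definite and that $Z\geq0$ on $\Sigma_0\times\Sigma_1$, with equality at a point $(x,y)$ with $x\neq y$. Then at this point
\begin{equation}\label{eq:two-point}
s^2\cL^p_xZ+t^2\cL^q_yZ\geq2mst\qquad\text{for all }s,t>0 .
\end{equation}
\end{proposition}

\begin{proof}
Work in normal coordinates centred at $x$ and at $y$. Let $\mathcal A$ be the Hessian of $Z$ on $M\times M$ at $(x,y)$, and let $\varepsilon>0$. By Theorem \ref{thm:sums}, there are symmetric matrices $Q_0,Q_1$ with
\begin{equation}\label{eq:block}
\diag(Q_0,Q_1)\leq\mathcal A+\varepsilon\mathcal A^2
\end{equation}
such that $(\xi_i,Q_i)$ is a limit of supporting jets of $\Sigma_i$.

We claim that there are a $p$-plane $P_0\subset\xi_0^\perp$ and a $q$-plane $P_1\subset\xi_1^\perp$ with
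\begin{equation}\label{eq:planes}
\tr_{P_i}Q_i\geq\ip{\nabla\gamma}{\xi_i}.
\end{equation}
Let $(\xi,Q)$ be a supporting jet of $\Sigma_0$ at a point $x'$. For $\varepsilon'>0$, let $f$ be the quadratic polynomial with value $0$, gradient $\xi$ and Hessian $Q+\varepsilon'I$ at $x'$. Then $f\geq0$ on $\Sigma_0$ near $x'$, and the same is true of $f-\frac\Lambda2f^2$ for any $\Lambda>0$. Apply Lemma \ref{lem:max} to the latter function. Letting $\varepsilon'\to0$ and $(x',\xi,Q)\to(x,\xi_0,Q_0)$, we find a $p$-plane $P\subset T_xM$, depending on $\Lambda$, with
\[
\tr_PQ_0-\Lambda|\xi_0^P|^2\geq\ip{\nabla\gamma}{\xi_0}.
\]
Here $\xi_0^P$ is the projection of $\xi_0$ to $P$. Any limit of these planes as $\Lambda\to\infty$ serves as $P_0$. The same argument gives $P_1$.

The map $L$ of Lemma \ref{lem:algebra} is an isomorphism of $n$-dimensional spaces, so $P_0\cap L^{-1}P_1$ has dimension at least $m$. Take the singular value decomposition of $L$ on this subspace. It yields orthonormal bases $v_1,\dots,v_p$ of $P_0$ and $w_1,\dots,w_q$ of $P_1$ with $\ip{Lv_j}{w_j}\geq1$ for $j\leq m$. Now sum \eqref{eq:block} over the vectors
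\begin{equation}\label{eq:vectors}
(sv_j,tw_j)\ \ (j\leq m),\qquad(sv_j,0)\ \ (m<j\leq p),\qquad(0,tw_j)\ \ (m<j\leq q).
\end{equation}
This gives
\[
s^2\tr_{P_0}Q_0+t^2\tr_{P_1}Q_1\leq s^2\tr_{P_0}\nabla_x^2Z+t^2\tr_{P_1}\nabla_y^2Z-2mst+C\varepsilon,
\]
where $C$ is independent of $\varepsilon$. Both $\nabla_x^2Z$ and $\nabla^2_yZ$ are multiples of $g$. So \eqref{eq:two-point} follows from \eqref{eq:planes} as $\varepsilon\to0$.
\end{proof}

\section{Frankel properties in the (hemi-)sphere}\label{sec:sphere}

In this section $\kappa=1$ and $\gamma=0$. We identify $x\in\Sph^{n+1}$ with $X-T\in T^\perp=\R^{n+2}$.

\subsection{Proof of Theorem \ref{thm:sphere-general}}

Write the hemisphere as $\{u>0\}$, where $u(x)=\ip xe$ and $e\in T^\perp$ is a unit vector. If the theorem fails, there is a number $c'$ with
\[
\sup_{\Sigma_0\times\Sigma_1}\ip xy<c'<c .
\]
The function $u(x)u(y)/(c'-\ip xy)$ is positive on $\Sigma_0\times\Sigma_1$, and it tends to zero when either point approaches the equator. As the $\Sigma_i$ are relatively closed, it attains a maximum $1/\mu$. Hence
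\[
Z=c'-\ip xy-\mu\,u(x)u(y)
\]
is nonnegative on $\Sigma_0\times\Sigma_1$ and vanishes at some point.

This function has the form \eqref{eq:Z} with $E_1=\sqrt{1-c'}\,T$ and $E_2=\sqrt\mu\,e$, and Remark \ref{rem:automatic} applies. In each variable the Hessian of $Z$ is $(c'-Z)g$. Proposition \ref{prop:two-point} with $s=p^{-1/2}$ and $t=q^{-1/2}$ now gives $2c'\geq2c$, a contradiction.\qed

\subsection{Proof of Theorem \ref{thm:sphere}}

Since $\Delta_{\Sigma_i}u=-(\dim\Sigma_i)u$, we have $\int_{\Sigma_i}u=0$. So $\Sigma_i$ meets $\{u>0\}$ unless $u$ vanishes on $\Sigma_i$, and this happens only for $e$ in a proper subspace. For a dense set of $e$, Theorem \ref{thm:sphere-general} therefore gives the required points. The remaining $e$ follow by compactness.\qed

\begin{remark}
Without the localization, the bound $\dist(\Sigma_0,\Sigma_1)\leq\arccos c$ for closed submanifolds also follows from Frankel's second variation argument, although we have not seen it recorded. One sums the second variation of a shortest connecting geodesic over variations with endpoint values \eqref{eq:vectors}, where $w_j$ is the parallel transport of $v_j$ for $j\leq m$.
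\end{remark}

\subsection{Proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

The pair in (1) is at distance $\arccos\sqrt{q/n}$, and there $m=q$. The pairs in (2) are at distance $\frac\pi3$ by Theorem \ref{thm:cartan}, and there $p=q=2m$. So equality holds in both cases.

For the converse, put $d=\arccos c\in(0,\frac\pi2)$. Suppose that $Z=c-\ip xy$ is nonnegative on the manifold $\Sigma_0\times\Sigma_1$ and has nonempty zero set $\Omega$. In this subsection derivatives are taken on $\Sigma_0\times\Sigma_1$. By minimality,
\begin{equation}\label{eq:laplace}
p^{-1}\Delta_xZ=q^{-1}\Delta_yZ=c-Z .
\end{equation}
The mixed Hessian of $Z$ is $(v,w)\mapsto-\ip vw$.

\smallskip
\emph{Step 1: A differential inequality.}
Let $\sigma_1\geq\dots\geq\sigma_q\geq0$ be the singular values of the orthogonal projection $T_x\Sigma_0\to T_y\Sigma_1$ in $\R^{n+2}$. We work near a point of $\Omega$, where $x$ and $y$ are uniformly independent.

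The plane $T_x\Sigma_0$ is orthogonal to $x$, and the projection of $y$ to it is $-\nabla_xZ$. So it lies within distance $C|\nabla Z|$ of a $p$-plane in the $n$-dimensional space $\{x,y\}^\perp$. The analogous statement holds for $T_y\Sigma_1$. A $p$-plane and a $q$-plane in this space meet in dimension at least $m$, and singular values are Lipschitz functions of the planes. Hence
\begin{equation}\label{eq:sigma}
\sigma_j\geq1-C|\nabla Z|\qquad(j\leq m).
\end{equation}

At a point of $\Omega$ we have $\nabla Z=0$ and $\nabla^2Z\geq0$. Take bases $v_j,w_j$ of singular vectors, set $w_j=0$ for $j>q$, and sum $\nabla^2Z$ over the vectors $(v_j/\sqrt p,w_j/\sqrt q)$, $j\leq p$. By \eqref{eq:laplace}, this gives $\sum_{j\leq q}\sigma_j\leq m$. Therefore, on $\Omega$, we have $\sigma_j=1$ for $j\leq m$ and $\sigma_j=0$ for $j>m$.

Because of this gap, the spans of the first $m$ singular vectors vary smoothly near a point of $\Omega$. By polar decomposition, there are smooth local orthonormal frames $v_j,w_j$, depending on $(x,y)$, with $\sum_{j\leq m}\ip{v_j}{w_j}=\sum_{j\leq m}\sigma_j$. Let $V_1,\dots,V_n$ be the $p+q-m=n$ vector fields \eqref{eq:vectors}, with $s=p^{-1/2}$ and $t=q^{-1/2}$. They are linearly independent. By \eqref{eq:laplace} and \eqref{eq:sigma},
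\begin{equation}\label{eq:bony}
\sum_{i=1}^n\nabla^2Z(V_i,V_i)=2(c-Z)-\frac2{\sqrt{pq}}\sum_{j\leq m}\sigma_j\leq C|\nabla Z| .
\end{equation}

\smallskip
\emph{Step 2: The shape operators.}
For $(x,y)\in\Omega$ we can write $y=\cos(d)x+\sin(d)\eta$, where $\eta$ is a unit normal to $\Sigma_0$ at $x$. By \eqref{eq:bony}, each $V_i$ lies in the kernel of $\nabla^2Z$ at $(x,y)$. Since $w_j=v_j$ for $j\leq m$, it follows that $\nabla^2_xZ$ has the eigenvalue $\sqrt{p/q}$ on $v_1,\dots,v_m$ and the eigenvalue $0$ on the other $v_j$. On the other hand, $\nabla_x^2Z=\cos(d)g-\sin(d)A_\eta$. So the shape operator $A_\eta$ has the distinct eigenvalues
\begin{equation}\label{eq:shape}
\cot d\quad(\text{multiplicity }n-q),\qquad\cot d-\frac{\sqrt{p/q}}{\sin d}\quad(\text{multiplicity }m).
\end{equation}
Both multiplicities are positive, because $p\geq q$ and $0<c<1$.

\smallskip
\emph{Step 3: Propagation.}
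By \eqref{eq:bony} and Theorem \ref{thm:bony}, the local flows of the $V_i$ preserve $\Omega$. Composing these flows, we see that $\Omega$ contains an embedded $n$-disc through each of its points. The map $(x,y)\mapsto(x,\eta)$ from $\Omega$ to the unit normal bundle of $\Sigma_0$ is continuous and locally injective, and this bundle has dimension $n$. The image is therefore open, by invariance of domain. It is also compact, so it is a union of components.

In particular, \eqref{eq:shape} holds on a whole component of the unit normal bundle. The same argument with the factors exchanged shows that $\Omega$ projects onto $\Sigma_1$.

\smallskip
\emph{Step 4: Classification.}
Suppose $p=n$. Then $m=q$ and $\cos^2d=q/n$, so the second eigenvalue in \eqref{eq:shape} is $-\tan d$. By Theorem \ref{thm:cartan}, the image of $\Sigma_0$ is the Clifford hypersurface in (1). Every point of $\Sigma_1$ is a focal point of multiplicity $n-q$, and so lies on a $q$-dimensional core sphere. As $\Sigma_1$ is closed, connected and $q$-dimensional, its image is such a sphere.

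Suppose $p<n$. Then the unit normal bundle is connected, so \eqref{eq:shape} holds for every unit normal. Write these eigenvalues as $\cot\theta_1$ and $\cot\theta_2$. A tube of small radius $\rho$ about $\Sigma_0$ has the three distinct constant principal curvatures $\cot(\theta_1-\rho)$, $\cot(\theta_2-\rho)$ and $-\cot\rho$, with multiplicities $n-q$, $m$ and $n-p$. By Theorem \ref{thm:cartan}, these multiplicities are equal. Thus $p=q=2m$ and $d=\frac\pi3$. The points of $\Sigma_0$ are focal points of the tube, so the image of $\Sigma_0$ is a Veronese plane $\mathcal V$. Finally, $\Sigma_1$ lies in the set of points at distance $\frac\pi3$ from $\mathcal V$, which is $-\mathcal V$. Comparing dimensions, its image is $-\mathcal V$.\qed

\section{Frankel properties in geodesic (half-)balls}\label{sec:ball}

In this section $\gamma=0$. We write $N=\overline{B_R}\cap\{u>0\}$, where $u=\ip Xe$ and $e\in T_oM$ is a unit vector. For $\varepsilon\geq0$ put
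\[
F_\varepsilon=h(R)\,T+(\cs R-\varepsilon)\,O,\qquad\ell_\varepsilon=-\ip X{F_\varepsilon}=\ell-\varepsilon h(r).
\]
Then $\ip T{F_\varepsilon}=-(1-\varepsilon)$ and $\ip Te=\ip{F_\varepsilon}e=0$. By \eqref{eq:lift}, on $\partial B_R$ we have
\[
(\partial_r-\ct R)X=\frac{h(R)\,T-O}{\sn R}.
\]
Consequently, for $x\in\partial B_R$ and fixed $y\in\overline{B_R}$,
\begin{equation}\label{eq:robin}
\begin{gathered}
(\partial_r-\ct R)\,u=0,\qquad(\partial_r-\ct R)\,\ell_\varepsilon=-\frac{\varepsilon h(R)}{\sn R},\\
(\partial_r-\ct R)\,h(d(\cdot,y))=\frac{h(R)-h(r(y))}{\sn R}\geq0 .
\end{gathered}
\end{equation}

\subsection{Proof of Theorem \ref{thm:ball-general}}

Suppose that \eqref{eq:ball} fails everywhere on the compact set $\overline\Sigma_0\times\overline\Sigma_1$. Then there is $\delta>(1-c)/\ell_*$ such that $h(d(x,y))>\delta\ell(x)\ell(y)$ on this set. Fix $\varepsilon\in(0,1)$ so small that
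\begin{equation}\label{eq:delta}
\delta(1-\varepsilon)\ell_\varepsilon>1-c\quad\text{on }\overline{B_R}.
\end{equation}
Since $0<\ell_\varepsilon\leq\ell$, the function $G=h(d(x,y))-\delta\ell_\varepsilon(x)\ell_\varepsilon(y)$ has a positive lower bound on $\Sigma_0\times\Sigma_1$. So $u(x)u(y)/G$ attains a positive maximum $1/\mu$ there. The function $Z=G-\mu u(x)u(y)$ is then nonnegative on $\Sigma_0\times\Sigma_1$ and vanishes at some point $(x,y)$.

If $x\in\partial B_R$, then \eqref{eq:robin} gives $\partial_rZ>0$ at this point, where the derivative is taken in $x$. But $\partial_r$ is the outer conormal of $\Sigma_0$, so $Z$ would be negative nearby. Hence $x$, and likewise $y$, lies in the interior of $N$.

The function $Z$ has the form \eqref{eq:Z} with $E_1=\sqrt\delta F_\varepsilon$ and $E_2=\sqrt\mu\,e$, and Remark \ref{rem:automatic} applies. By \eqref{eq:model}, at $(x,y)$ we have
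\[
\nabla_x^2Z=\big(1-\delta(1-\varepsilon)\ell_\varepsilon(y)\big)g,\qquad
\nabla_y^2Z=\big(1-\delta(1-\varepsilon)\ell_\varepsilon(x)\big)g .
\]
By \eqref{eq:delta}, both coefficients are less than $c$. But Proposition \ref{prop:two-point}, with $s=p^{-1/2}$ and $t=q^{-1/2}$, says that their sum is at least $2c$. This is a contradiction.\qed

\subsection{Proof of Theorem \ref{thm:ball}}

On $\Sigma_0$ we have $\Delta u=-p\kappa u$ and $\Delta\ell=p(1-\kappa\ell)$. By \eqref{eq:robin} with $\varepsilon=0$, the functions $u$ and $\ell$ satisfy the same Robin condition. Green's formula gives $\int_{\Sigma_0}u=0$, and the same holds on $\Sigma_1$. So for a dense set of $e$ both submanifolds meet $\{u>0\}$, and Theorem \ref{thm:ball-general} applies. The remaining $e$ follow by compactness.\qed

\section{Frankel properties in subsets of Gaussian space}\label{sec:gauss}

In this section $\kappa=0$, $\gamma=|x|^2/4$ and $p\geq q$. The ball in Theorem \ref{thm:shrinker-general} has radius $R=\sqrt{4p+|z|^2}$. It is the set $\{u>0\}$, where
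\[
u=4p-|x|^2+2\ip zx=\ip Xe,\qquad e=2O+2z-4pT .
\]
We have $\ip ee=4R^2$ and $\ip eT=-2$. For $j\leq p$, a direct computation gives
\begin{equation}\label{eq:sub}
\cL^ju+\tfrac12u=\tfrac12|x|^2+2(p-j)\geq0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:shrinker-general}}

If the theorem fails, choose $\delta$ with
\[
0\leq p+q-2m<\delta<\tfrac12\dist(\Sigma_0,\Sigma_1)^2\leq2R^2 .
\]
As in the previous sections, there is $\mu>0$ such that
\[
Z=\tfrac12|x-y|^2-\delta-\mu\,u(x)u(y)
\]
is nonnegative on $\Sigma_0\times\Sigma_1$ and vanishes at some point, where necessarily $x\neq y$. This function has the form \eqref{eq:Z} with $E_1=\sqrt\delta\,T$ and $E_2=\sqrt\mu\,e$. The matrix $2I+\Gamma$ has positive diagonal entries and determinant $4+4\mu(2R^2-\delta)>0$, so it is positive definite. Proposition \ref{prop:two-point} with $s=t=1$, together with \eqref{eq:sub}, gives
\[
2m\leq\cL_x^pZ+\cL_y^qZ\leq p+q-\tfrac12|x-y|^2+\mu\,u(x)u(y)=p+q-\delta .
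\]
This contradicts the choice of $\delta$.\qed

\subsection{Proof of Theorem \ref{thm:shrinker}}

At a point of $\Sigma_i$ closest to the origin, Lemma \ref{lem:max} applied to $|x|^2$ gives $|x|^2\leq2p$. So both shrinkers meet the open ball of radius $2\sqrt p$. The inequality now follows from Theorem \ref{thm:shrinker-general} with $z=0$.

The cylinder and its axis give equality. Conversely, suppose that $0<c<1$ and $\dist(\Sigma_0,\Sigma_1)=d:=\sqrt{2(p+q-2m)}$. The function $Z=\frac12(|x-y|^2-d^2)$ is nonnegative on $\Sigma_0\times\Sigma_1$. Its zero set $\Omega$ is nonempty by the inequality just proved. The shrinker equation gives, locally uniformly,
\[
\Delta_xZ+\Delta_yZ=2m-Z+O(|\nabla Z|),
\]
and the mixed Hessian is again $-\ip vw$.

Steps 1--3 of Section \ref{sec:rigid} therefore apply with $s=t=1$ and with $(x-y)^\perp$ in place of $\{x,y\}^\perp$. In Step 3, the image of $\Omega$ is closed because $\Sigma_1$ is proper. Here $y=x+d\eta$ and $\nabla^2_xZ=g-dA_\eta$. We conclude that, on a component of the unit normal bundle of $\Sigma_0$, the operator $A_\eta$ has the eigenvalue $1/d$ with multiplicity $n-q>0$ and the eigenvalue $0$ with multiplicity $m$.

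This cannot hold for both $\eta$ and $-\eta$, so $p=n$. By Theorem \ref{thm:cartan}, the image of $\Sigma_0$ is a cylinder $\Sph^{n-q}(d)\times\R^q$. Since $\Omega$ projects onto $\Sigma_1$, the image of $\Sigma_1$ is its axis.\qed

\appendix

\section{Maximum principles and isoparametric hypersurfaces}\label{sec:quoted}

Let $S\subset\R^{n+1}$ be locally compact. We call $(\xi,Q)$ a \emph{supporting jet} of $S$ at $x\in S$ if
\[
\ip\xi{x'-x}+\tfrac12Q(x'-x,x'-x)\geq-o(|x'-x|^2)\qquad\text{as }S\ni x'\to x .
\]
The following is the theorem on sums, applied to the zero functions on $S_0$ and $S_1$.

\begin{theorem}[{\cite[Theorem 3.2]{CIL92}}]\label{thm:sums}
Let $S_0,S_1\subset\R^{n+1}$ be locally compact. Let $Z$ be a $C^2$ function whose restriction to $S_0\times S_1$ has a local minimum at $(x_0,x_1)$, and let $\mathcal A=D^2Z(x_0,x_1)$. For every $\varepsilon>0$ there are symmetric matrices $Q_0,Q_1$ with $\diag(Q_0,Q_1)\leq\mathcal A+\varepsilon\mathcal A^2$, such that $(D_{x_i}Z(x_0,x_1),Q_i)$ is a limit of supporting jets of $S_i$ at points converging to $x_i$.
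\end{theorem}

\begin{theorem}[{\cite{Bo69}, \cite[Chapter 9]{Br10}}]\label{thm:bony}
Let $V_1,\dots,V_n$ be smooth vector fields on an open subset of a Riemannian manifold. Let $Z\geq0$ be a smooth function with $\sum_i\nabla^2Z(V_i,V_i)\leq C(|\nabla Z|+Z)$. If $Z$ vanishes at one point of an integral curve of some $V_i$, then it vanishes along that curve.
\end{theorem}

\begin{theorem}[{\cite{Ca39}, \cite[Chapter 3]{CR15}}]\label{thm:cartan}
Let $\Sigma$ be a connected immersed hypersurface with constant principal curvatures.
\begin{enumerate}
\item If there are exactly two distinct principal curvatures, then $\Sigma$ lies in a standard product of two round spheres (in $\Sph^{n+1}$) or in a round cylinder (in $\R^{n+1}$).
\item If $\Sigma\subset\Sph^{n+1}$ has exactly three distinct principal curvatures, then they have a common multiplicity $j\in\{1,2,4,8\}$, and $\Sigma$ lies in a tube about a Veronese plane $\mathcal V^{2j}\subset\Sph^{3j+1}$. The focal submanifolds of this tube are $\mathcal V$ and $-\mathcal V$. They are minimal, and $-\mathcal V$ is the set of points at distance $\frac\pi3$ from $\mathcal V$.
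\end{enumerate}
\end{theorem}

\begin{thebibliography}{CIL92}

\bibitem[An12]{An12} B.~Andrews, \emph{Noncollapsing in mean-convex mean curvature flow}, Geom. Topol. \textbf{16} (2012), 1413--1418.

\bibitem[As20]{As20} R.~Assimos, \emph{On the intersection of minimal hypersurfaces of $S^k$}, preprint, 2020.

\bibitem[Bo69]{Bo69} J.-M.~Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier \textbf{19} (1969), 277--304.

\bibitem[Br10]{Br10} S.~Brendle, \emph{Ricci flow and the sphere theorem}, Grad. Stud. Math. 111, Amer. Math. Soc., 2010.

\bibitem[Br13]{Br13} S.~Brendle, \emph{Embedded minimal tori in $S^3$ and the Lawson conjecture}, Acta Math. \textbf{211} (2013), 177--190.

\bibitem[Ca39]{Ca39} \'E.~Cartan, \emph{Sur des familles remarquables d'hypersurfaces isoparam\'etriques dans les espaces sph\'eriques}, Math. Z. \textbf{45} (1939), 335--367.

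\bibitem[CR15]{CR15} T.~E.~Cecil and P.~J.~Ryan, \emph{Geometry of hypersurfaces}, Springer, 2015.

\bibitem[CM23]{CM23} T.~H.~Colding and W.~P.~Minicozzi II, \emph{A strong Frankel theorem for shrinkers}, arXiv:2306.08078.

\bibitem[CIL92]{CIL92} M.~G.~Crandall, H.~Ishii and P.-L.~Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem[Fr61]{Fr61} T.~Frankel, \emph{Manifolds with positive curvature}, Pacific J. Math. \textbf{11} (1961), 165--174.

\bibitem[Fr66]{Fr66} T.~Frankel, \emph{On the fundamental group of a compact minimal submanifold}, Ann. of Math. \textbf{83} (1966), 68--73.

\bibitem[FL14]{FL14} A.~Fraser and M.~M.~Li, \emph{Compactness of the space of embedded minimal surfaces with free boundary in three-manifolds with nonnegative Ricci curvature and convex boundary}, J. Differential Geom. \textbf{96} (2014), 183--200.

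\bibitem[GW18]{GW18} L.~Guijarro and F.~Wilhelm, \emph{Focal radius, rigidity, and lower curvature bounds}, Proc. Lond. Math. Soc. \textbf{116} (2018), 1519--1552.

\bibitem[Ilm96]{Ilm96} T.~Ilmanen, \emph{A strong maximum principle for singular minimal hypersurfaces}, Calc. Var. Partial Differential Equations \textbf{4} (1996), 443--467.

\bibitem[LM21]{LM21} V.~Lima and A.~Menezes, \emph{A two-piece property for free boundary minimal surfaces in the ball}, Trans. Amer. Math. Soc. \textbf{374} (2021), 1661--1686.

\bibitem[NZ24]{NZ24} K.~Naff and J.~J.~Zhu, \emph{Half-space intersection properties for minimal hypersurfaces}, arXiv:2401.09669.

\bibitem[Ne09]{Ne09} R.~W.~Neel, \emph{A martingale approach to minimal surfaces}, J. Funct. Anal. \textbf{256} (2009), 2440--2472.

\bibitem[Ros95]{Ros95} A.~Ros, \emph{A two-piece property for compact minimal surfaces in a three-sphere}, Indiana Univ. Math. J. \textbf{44} (1995), 841--849.

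\bibitem[Wh16]{Wh16} B.~White, \emph{Controlling area blow-up in minimal or bounded mean curvature varieties}, J. Differential Geom. \textbf{102} (2016), 501--535.

\bibitem[Wi03]{Wi03} B.~Wilking, \emph{Torus actions on manifolds of positive sectional curvature}, Acta Math. \textbf{191} (2003), 259--297.

\end{thebibliography}

\end{document}
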